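\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[A Sharp Isothermalisation Criterion]
{A Sharp Isothermalisation Criterion\\ for a Non-local Heat Equation}
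\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the positive continuous densities $\rho$ for which every bounded solution of
$$\rho(x)u_t=J\ast u-u\quad\text{in }\R^N\times(0,\infty)$$
becomes asymptotically constant in space. Here $J$ is any even probability density with finite second moment. If $N=1,2$, every density has this property. If $N\ge3$, it is equivalent to the divergence of a Wiener-type series which does not depend on $J$; for radial nonincreasing densities the condition is $\int^\infty r^3\rho(r)^2\d r=\infty$. When the series converges there are time-periodic solutions of every period, and this can happen although bounded solutions are unique. For integrable densities and for a range of power-like ones, we also characterise convergence to a given constant.
\end{abstract}

\maketitle

\section{Introduction}

We are interested in the large-time behaviour of the bounded solutions of
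\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\rho(x)u_t=J\ast u-u,\quad &(x,t)\in\R^N\times(0,\infty),\\
u(x,0)=u_0(x), &x\in\R^N.
\end{array}\right.
\end{equation}
The temperature $u_0$ is bounded and continuous. The density $\rho$ of the medium is positive and continuous, with no restriction at infinity. The kernel satisfies
$$J\ge0,\qquad J(-z)=J(z),\qquad \int_{\R^N}J=1,\qquad
\mathbb V(J)=\int_{\R^N}|z|^2J(z)\d z<\infty.$$

Chasseigne and Ferreira \cite{CF} studied this problem for radial continuous kernels and $u_0\ge0$. They construct a solution as a limit of Neumann problems. It is the only bounded one if $\rho\ge\eta/(1+|x|^2)$, or if $N\le2$ and $J$ has compact support. Their isothermalisation theorem \cite[Theorem 1.2]{CF} says that, when $\rho$ is integrable, this solution converges in $\L^p_{\rm loc}$ and in $\L^1(\rho)$ to
$$\mathbb E_\rho(u_0)=\int\rho u_0\Big/\int\rho .$$
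When $\rho$ is not integrable but $\rho u_0$ is, it converges to zero. They leave open the case where neither is integrable.

In that case one cannot expect a limit for all data: for every nonintegrable $\rho$ some bounded solution has none (Remark \ref{rem:nolimit}). What may survive is that temperature differences disappear. We say that $u$ \emph{isothermalises} if
$$u(x,t)-u(0,t)\to0\quad\text{as }t\to\infty,\text{ locally uniformly in }x.$$
Equivalently, its $\omega$-limit set consists of constants. We find the exact condition on $\rho$ under which all bounded solutions do so.

For the local equation $\rho u_t=\Delta u$, well-posedness when $\rho$ decays is discussed in \cite{KPT}. Criteria for convergence in terms of averages of $u_0$ were given by Repnikov and Eidelman \cite{RE} for $\rho\equiv1$ and by Zhikov \cite{Zh} for densities with a mean value; see \cite{EKT} for degenerate equations. In probabilistic terms, uniqueness means that a time-changed process does not explode. This has been much studied \cite{GH,KS,MP,ST}, and the removal of an exceptional set, which appears in our criterion, is familiar there. Isothermalisation is a different property: it corresponds to the triviality of a tail $\sigma$-field. The closest results we know are those of Fristedt and Orey \cite{FO} and R\"osler \cite{Ro}, which settle that question for one-dimensional diffusions and birth and death processes. No reduction to one dimension is available for a general density in \eqref{eq:main}.

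\medskip
\noindent\textbf{Organisation and main results}

Section \ref{sect:prelim} collects the facts we need about the random walk with step law $J$. To state the results, let $N\ge3$. For a function $f\ge0$ and a Borel set $E$ put
\begin{gather*}
I(f)=\int f^2+\iint\frac{f(x)f(y)}{|x-y|^{N-2}}\d x\d y,\\
\capa(E)=\sup\Big\{\Big(\int f\Big)^2:\ f\ge0,\ f=0\text{ outside }E,\ I(f)\le1\Big\}.
\end{gather*}
Let $\rho_0=\rho\one_{B_1}$ and $\rho_k=\rho\one_{B_{2^k}\setminus B_{2^{k-1}}}$ for $k\ge1$. We define
$$\cC(V)=\inf_E\big\{\capa(E)+I(V\one_{E^c})\big\},\qquad
\cW_k=\frac{\cC(\rho_k)}{2^{k(N-2)}},\qquad \cW(\rho)=\sum_{k\ge0}\cW_k .$$
In Section \ref{sect:periodic} we show that convergence of this series prevents isothermalisation.

\begin{theorem}\label{thm:periodic}
Let $N\ge3$ and $\cW(\rho)<\infty$. For every $p>0$ there is a positive bounded solution which is $p$-periodic in time and does not isothermalise. Moreover, formula \eqref{eq:uf} below is a linear bijection from $\L^\infty(\R)$ onto the space of bounded solutions defined for all $t\in\R$.
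\end{theorem}

Section \ref{sect:asymp} proves that there is no other obstruction. This is our main result.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[(i)] every bounded solution of \eqref{eq:main}, for every $u_0$, isothermalises;
\item[(ii)] every bounded solution of the equation in $\R^N\times\R$ is constant;
\item[(iii)] either $N\le2$, or $N\ge3$ and $\cW(\rho)=\infty$.
\end{itemize}
\end{theorem}

In particular the property does not depend on $J$, and it persists when $\rho$ is increased or multiplied by a constant. The criterion is explicit for radial densities.

\begin{corollary}\label{cor:radial}
Let $N\ge3$.
\begin{itemize}
\item[(i)] Let $\rho$ be radial and $\bar\rho=\min(1,\rho)$. All bounded solutions isothermalise if and only if
$$\int_1^\infty r\bar\rho(r)^2\d r+\sum_{k\ge0}\Big(\int_{2^k}^{2^{k+1}}r\bar\rho(r)\d r\Big)^2=\infty .$$
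For nonincreasing $\rho$ this means $\int_1^\infty r^3\rho(r)^2\d r=\infty$.
\item[(ii)] If $\rho\ge\eta/(1+|x|^2)$ with $\eta>0$, all bounded solutions isothermalise.
\item[(iii)] If $\rho=(2+|x|)^{-2}\log^{-\beta}(2+|x|)$, all bounded solutions isothermalise if and only if $\beta\le1/2$. For $1/2<\beta\le1$, bounded solutions are determined by their initial data, and yet there are nonconstant periodic ones.
\end{itemize}
\end{corollary}

Finally, in Section \ref{sect:limit} we decide when the temperature itself converges. The first result contains \cite[Theorem 1.2]{CF}, since the solution considered there conserves $\int\rho u$.

\begin{theorem}\label{thm:integrable}
Let $\rho$ be integrable, $u$ any bounded solution and $u_\infty\in\R$. Then $u(t)\to u_\infty$ locally uniformly and in $\L^1(\rho)$ if and only if $\mathbb E_\rho(u(t))\to u_\infty$.
\end{theorem}

The second concerns nonintegrable densities.

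\begin{theorem}\label{thm:power}
Let $J$ be radial and $|x|^\gamma\rho(x)\to1$ as $|x|\to\infty$, where $-\infty<\gamma<\min(N,2)$. A bounded solution converges locally uniformly to $u_\infty\in\R$ if and only if
$$\lim_{R\to\infty}\ \int_{B_R}\rho u_0\Big/\int_{B_R}\rho=u_\infty .$$
\end{theorem}

For other nonintegrable densities, including the borderline power $\gamma=\min(N,2)$, Theorem \ref{thm:main} applies, but we do not characterise the data for which $u(0,t)$ has a limit. Unbounded data are not considered.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sect:prelim}

\begin{definition}
A \emph{bounded solution} is a bounded function $u$ on $\R^N\times[0,\infty)$ such that $u$ and $u_t$ are continuous and the equation holds everywhere. An \emph{entire solution} is a bounded function with the same properties on $\R^N\times\R$.
\end{definition}

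Put $k_x(\tau)=\rho(x)^{-1}e^{-\tau/\rho(x)}\one_{\{\tau>0\}}$.

\begin{lemma}\label{lem:compact}
{\rm(i)} A bounded Borel function $v$ on $\R^N\times\R$ which satisfies everywhere
\begin{equation}\label{eq:mild}
v(x,t)=\int_\R k_x(t-\tau)\,(J\ast v)(x,\tau)\d\tau
\end{equation}
is an entire solution.

{\rm(ii)} If $u$ is a bounded solution and $t_n\to\infty$, a subsequence of $u(\cdot,t_n+\cdot)$ converges locally uniformly to an entire solution. The solution $u$ isothermalises if and only if all such limits are constant.
\end{lemma}

\begin{proof}
The map $(x,t)\mapsto k_x(t-\cdot)$ is continuous into $\L^1(\R)$, and $J\ast v$ has a modulus of continuity in $x$ which depends only on $J$ and $\|v\|_\infty$. So in (i) $v$ is continuous, hence so is $J\ast v$, and we may differentiate \eqref{eq:mild}.

For (ii), extend $u$ by zero to $t<0$. Integrating the equation for $e^{t/\rho}u$, as in \cite{CF}, shows that for $t\ge0$ the function $u$ satisfies \eqref{eq:mild} with the extra term $e^{-t/\rho}u_0$. The two facts above give local equicontinuity of the translates, and the limits satisfy \eqref{eq:mild}. Finally, an entire solution which does not depend on $x$ is constant, by the equation.
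\end{proof}

Let $(X_s)_{s\ge0}$ be the right-continuous random walk which jumps at rate one with step law $J$. We write $\P_x,\E_x$ when it starts from $x$, $\cF_s$ for its filtration and $\theta_s$ for the shifts. For $V\ge0$ set
$$A^V_s=\int_0^sV(X_\tau)\d\tau,\qquad A_s=A_s^\rho .$$
We shall use the following properties.

\smallskip
(P1) \emph{The law of $(X_s-X_0)/\sqrt s$ converges in total variation to a nondegenerate centred Gaussian law.} For sums of independent steps with a density and a finite variance this is Prohorov's theorem \cite[Theorem 2.2]{BC}, and it suffices to condition on the number of jumps. In particular, in the total variation norm,
\begin{equation}\label{eq:tv}
\big\|\P_x(X_s\in\cdot)-\P_y(X_s\in\cdot)\big\|\to0\quad\text{as }s\to\infty\text{ and }|x-y|/\sqrt s\to0 .
\end{equation}

(P2) \emph{A bounded shift-invariant functional $\Xi$ of the path is almost surely equal to a constant independent of the starting point.} Indeed $g(x)=\E_x\Xi$ satisfies $g(x)=\E_xg(X_s)$, so it is constant by \eqref{eq:tv}, and $g(X_s)=\E_x[\Xi\,|\,\cF_s]\to\Xi$.

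(P3) \emph{For $s\ge1$, the law of $X_s$ is the sum of a measure with density at most $Cs^{-N/2}$ and a measure of mass at most $Ce^{-s/C}$. The same holds, uniformly in $r\ge r_0$, for the walk $X^r$ obtained by deleting the jumps longer than $r$.} To see this, choose $r_0$ with $\int J_0>0$, where $J_0=\min(J,1)\one_{B_{r_0}}$. Split the jumps into two independent Poisson families of intensities $J_0$ and $J-J_0$. Outside an event of probability $Ce^{-s/C}$ the first has $n\ge s/C$ members. By Fourier inversion, the $n$-fold convolution of $J_0/\int J_0$ is bounded by $Cn^{-N/2}$.

(P4) \emph{Under the measure $\int\P_x\d x$, the path on $[0,s]$ and its time reversal have the same law}, because $J$ is even.

(P5) \emph{If $u$ is an entire solution, $u(X_s,t-A_s)$ is a bounded martingale.} Its drift $-\rho u_t$ cancels the compensator $J\ast u-u$ of its jumps. For a bounded solution of \eqref{eq:main} the same holds up to the time when $A$ reaches $t$. Hence bounded solutions are unique if $A_\infty=\infty$ almost surely.

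\smallskip
We write $\Psi(a)=\min(1,a^2)$. If $\sigma_a=\inf\{s:A^V_s>a\}$, then
\begin{equation}\label{eq:layer}
\Psi(A_s^V)=\int_0^12a\,\one_{\{\sigma_a<s\}}\d a,\qquad\text{and}\quad V(X_{\sigma_a})>0\ \text{ if }\sigma_a<\infty .
\end{equation}

The letter $T$ always denotes an exponential time independent of $X$. If its mean is $1/\alpha$, we put $Hf=(1+\alpha)f-J\ast f$. This operator is bounded and self-adjoint in $\L^2(\R^N)$, and $H\ge\alpha$. For locally bounded $V\ge0$ and $\lambda\ge0$ we have the Feynman--Kac formula
\begin{equation}\label{eq:FK}
\E_x\big[e^{-\lambda A_T^V}g(X_T)\big]=\alpha(H+\lambda V)^{-1}g\,(x),
\end{equation}
both in $\L^2$ and for bounded $g$. Indeed, the expansion of the right-hand side in powers of $(1+\alpha+\lambda V)^{-1}J\ast$ converges, and its $n$-th term is the contribution of the paths with $n$ jumps before $T$. In particular $G=H^{-1}$ is given by $Gf(x)=\E_x\int_0^Tf(X_s)\d s$.

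The next lemma is a spectral representation in the manner of Kac \cite{Kac}. Its bounds depend neither on $\rho$ nor on $\alpha$.

\begin{lemma}\label{lem:spectral}
There is a smooth family $(q(t))_{t>0}$ of operators in $\L^2(\R^N)$ such that, for nonnegative $f,g\in\L^2$,
$$\int f(x)\,\E_x\big[g(X_T);A_T\in\mathrm dt\big]\d x=\langle q(t)f,g\rangle\d t .$$
Moreover $\|q^{(j)}(t)\|\le2t^{-j-1}$ for $j=0,1,2$, and $\langle q(t)f,f\rangle$ is nonincreasing in $t$.
\end{lemma}

\begin{proof}
The operator $K=H^{-1/2}\rho H^{-1/2}$, possibly unbounded, is self-adjoint, nonnegative and injective. Put $q(t)=\alpha H^{-1/2}K^{-1}e^{-t/K}H^{-1/2}$. Its Laplace transform is
$$\alpha H^{-1/2}(1+\lambda K)^{-1}H^{-1/2}=\alpha(H+\lambda\rho)^{-1},$$
so the identity follows from \eqref{eq:FK}. The rest follows from the spectral theorem, since $\alpha\|H^{-1/2}\|^2\le1$ and $\kappa^{-j-1}e^{-t/\kappa}\le2t^{-j-1}$ for all $\kappa>0$.
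\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of time-periodic solutions}\label{sect:periodic}

In this section $N\ge3$. We first relate $\cC$ to the random walk.

\begin{lemma}\label{lem:cap}
Let $r\ge1$, let $T$ have mean $r^2$, and let $V\ge0$ be a bounded Borel function vanishing outside $B_r$. Then, with constants depending only on $J$,
$$\int\E_x\Psi(A^V_T)\d x\asymp r^2\,\cC(V).$$
\end{lemma}

\begin{proof}
Here $\alpha=r^{-2}$ and $\int Gf=r^2\int f$. Since $1-\hat J(\xi)\asymp\min(1,|\xi|^2)$, the symbol of $G$ is comparable to $1+(\alpha+|\xi|^2)^{-1}$. The kernel of $(\alpha-\Delta)^{-1}$ is comparable to $|x|^{2-N}$ for $|x|\le2r$. Therefore
\begin{equation}\label{eq:energy}
\langle f,Gf\rangle\asymp I(f)\quad\text{for }0\le f\in\L^2\text{ vanishing outside }B_r .
\end{equation}

\emph{Upper bound.} It is enough to consider sets $E\subset B_r$. Let $\phi(x)$ be the probability of visiting $E$ before $T$, and $V'=V\one_{E^c}$. Then $\E_x\Psi(A_T^V)\le\phi(x)+\E_x(A_T^{V'})^2$, and
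$$\int\E_x(A_T^{V'})^2\d x=2\int G(V'GV')=2r^2\langle V',GV'\rangle\le Cr^2I(V').$$
The function $\mu=H\phi$ is bounded and nonnegative. It vanishes outside $E$, while $\phi=1$ on $E$. Hence $\int\mu=\langle\mu,G\mu\rangle$, and
$$\Big(\int\mu\Big)^2\le\capa(E)I(\mu)\le C\capa(E)\int\mu .$$
Thus $\int\phi=r^2\int\mu\le Cr^2\capa(E)$.

\emph{Lower bound.} Let $\phi_\lambda(x)=\E_x[1-e^{-\lambda A_T^V}]$. The Markov property gives $\phi_\lambda=\lambda G(V(1-\phi_\lambda))$, so that
$$V^{1/2}(1-\phi_\lambda)=(1+\lambda V^{1/2}GV^{1/2})^{-1}V^{1/2}.$$
Let $\nu$ be the spectral measure of $V^{1/2}GV^{1/2}$ at the vector $V^{1/2}$, and $g=V(1-\phi_1)$. Then
\begin{equation}\label{eq:stieltjes}
\int V(1-\phi_\lambda)=\int\frac{\nu(\mathrm d\kappa)}{1+\lambda\kappa},\qquad
\langle g,Gg\rangle=\int\frac{\kappa\,\nu(\mathrm d\kappa)}{(1+\kappa)^2}.
\end{equation}
Since $\Psi(a)\ge(1-e^{-a})^2$, we obtain
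$$\int\E_x\Psi(A_T^V)\d x\ge\int(2\phi_1-\phi_2)=2r^2\int\frac{\kappa\,\nu(\mathrm d\kappa)}{(1+\kappa)(1+2\kappa)}\ge r^2\langle g,Gg\rangle .$$
Take $E=B_r\cap\{\phi_1>1/2\}$. Then $V\one_{E^c}\le2g$, so $I(V\one_{E^c})\le C\langle g,Gg\rangle$. If $f\ge0$ vanishes outside $E$ and $I(f)\le1$, then $\int f\le2\langle f,Gg\rangle\le C\langle g,Gg\rangle^{1/2}$ by \eqref{eq:energy}. Hence $\capa(E)\le C\langle g,Gg\rangle$ as well.
\end{proof}

\begin{lemma}\label{lem:squares}
Let $Z_j=A_{4^{j+1}}-A_{4^j}$. If $\cW(\rho)<\infty$, then $\sum_j\E_0\Psi(Z_j)<\infty$.
\end{lemma}

\begin{proof}
Let $r=2^j$ be large. The probability of a jump longer than $r$ before time $4r^2$ is at most $4r^2\int_{|z|>r}J$. This is summable in $j$ because $\mathbb V(J)<\infty$. From
$$\E_0e^{\xi\cdot X^r_s}=\exp\Big(s\int_{|z|\le r}(\cosh(\xi\cdot z)-1)J(z)\d z\Big)$$
we get
\begin{equation}\label{eq:expmom}
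\E_0e^{|X_s^r|/r}\le C\qquad\text{for }s\le4r^2 .
\end{equation}
Let $g$ be the bounded density given by (P3) for $X^r_{r^2/2}$. By \eqref{eq:expmom},
$$g\ast g(x)\le2\|g\|_\infty\int_{|y|\ge|x|/2}g\le p(x):=Cr^{-N}e^{-|x|/(2r)}.$$
So the law of $X^r_{r^2}$ is bounded by $p(x)\d x$, up to a mass which is summable in $j$.

Let $\mathcal N$ be the event that no jump longer than $r$ occurs before time $3r^2$. By the Markov property at time $r^2$ and Minkowski's inequality, $\E_0\Psi(Z_j)$ is at most a summable term plus $\big(\sum_k\Theta_{j,k}^{1/2}\big)^2$, where
$$\Theta_{j,k}=\int p(x)\,\E_x\big[\Psi(A^{\rho_k}_{3r^2});\mathcal N\big]\d x
=\int\E_x\big[\Psi(A^{\rho_k}_{3r^2})\,p(X_{3r^2});\mathcal N\big]\d x .$$
The second equality is (P4).

Insert \eqref{eq:layer} and use the strong Markov property at $\sigma_a$, when the walk is at a point $y$ with $\rho_k(y)>0$. For such $y$ and $s\le3r^2$, \eqref{eq:expmom} gives $\E_yp(X^r_s)\le Cr^{-N}\exp(-2^{k-j-2})$. Hence
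$$\Theta_{j,k}\le C2^{-jN}\exp(-2^{k-j-2})\int\E_x\Psi(A^{\rho_k}_{3r^2})\d x .$$
An exponential time of mean $4^{\max(j,k)}$ exceeds $3r^2$ with probability at least $e^{-3}$. So, by Lemma \ref{lem:cap}, the last integral is at most $C4^{\max(j,k)}2^{k(N-2)}\cW_k$. It follows that $\Theta_{j,k}\le C2^{-|j-k|}\cW_k$, and Young's inequality in $\ell^2$ ends the proof.
\end{proof}

Call \emph{lifetime} a real random variable $\zeta$, defined on a shift-invariant event of full probability for every $\P_x$, such that
$$\zeta=A_s+\zeta\circ\theta_s\qquad\text{for all }s\ge0 .$$
If $A_\infty$ is almost surely finite, it is a lifetime. When it is infinite, one may try to renormalise it. This idea comes from the one-dimensional theory \cite{FO,Ro}; see also \cite[\S1.2]{Le}.

\begin{lemma}\label{lem:lifetime}
If $\cW(\rho)<\infty$, there exists a lifetime.
\end{lemma}

\begin{proof}
We work first under $\P_0$, with $Y_j=\min(1,Z_j)$. To bound the covariances we use the maximal correlation inequality of \cite{DKS}, whose proof is short. Let $i<j$. Then $\E_0[Y_j-\E_0Y_j\,|\,\cF_{4^j}]$ is a function of $X_{4^j}$, which is the sum of $n=4^{j-i-1}$ independent copies of $X_{4^{i+1}}$. Its conditional expectations given each summand are orthogonal and have the same norm. By Bessel's inequality this norm is at most $n^{-1/2}\|Y_j\|_2$. Therefore
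$$|\operatorname{Cov}(Y_i,Y_j)|\le2^{i+1-j}\|Y_i\|_2\|Y_j\|_2 .$$

By Lemma \ref{lem:squares}, $\sum(Y_j-\E_0Y_j)$ converges in $\L^2$ and $Z_j\to0$ almost surely. In particular $Y_j=Z_j$ for large $j$. Hence there are deterministic $s_n\to\infty$ and $a_n$ such that the event
$$\{A_{s_n}-a_n\text{ converges}\}\cap\{A_{s+1}-A_s\to0\text{ as }s\to\infty\}$$
has $\P_0$-probability one. Since $A_{s_n}\circ\theta_s=A_{s_n+s}-A_s$, this event is shift-invariant. By (P2) it has full probability for every $\P_x$, and $\zeta=\lim(A_{s_n}-a_n)$ is a lifetime.
\end{proof}

\begin{proposition}\label{prop:repr}
If $\zeta$ is a lifetime, the formula
\begin{equation}\label{eq:uf}
u_f(x,t)=\E_xf(t-\zeta)
\end{equation}
defines a linear bijection from $\L^\infty(\R)$ onto the space of entire solutions.
\end{proposition}

\begin{proof}
Decomposing at the first jump, $\zeta$ is the sum of a variable with density $k_x$ and an independent one. So $\zeta$ has a density, $u_f$ is well defined, and $u_f$ satisfies \eqref{eq:mild}. Moreover
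$$u_f(X_s,t-A_s)=\E_x[f(t-\zeta)\,|\,\cF_s]\to f(t-\zeta).$$
By Fubini's theorem, $u_f=0$ therefore implies $f=0$ almost everywhere.

Let now $u$ be an entire solution with $u_t$ bounded. By (P5) and equicontinuity, $F(t)=\lim_su(X_s,t-A_s)$ exists almost surely for all $t$. The variable
$$F(t+\zeta)=\lim_{s\to\infty}u(X_s,t+\zeta\circ\theta_s)$$
is shift-invariant, so by (P2) it equals a constant $f(t)$. By continuity this holds for all $t$ simultaneously. Thus $u(x,t)=\E_xF(t)=u_f(x,t)$, with $|f|\le\|u\|_\infty$. For a general $u$ we mollify in time and take a weak$*$ limit of the corresponding functions $f$. We can pass to the limit in \eqref{eq:uf} because $\zeta$ has a density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Combine Lemma \ref{lem:lifetime} with Proposition \ref{prop:repr}, and take $f(t)=2+\cos(2\pi t/p)$. The solution $u_f$ is positive, periodic and nonconstant. It is its own limit along $t_n=np$, so by Lemma \ref{lem:compact} it does not isothermalise.
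\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic behaviour for bounded solutions}\label{sect:asymp}

We have to show that a nonconstant entire solution can exist only if $N\ge3$ and $\cW(\rho)<\infty$. We first prove that the increments of $A$ over dyadic time intervals tend to zero. We then bound their squares by the increments of a bounded martingale.

\subsection{Smoothing in time}

\begin{lemma}\label{lem:smooth}
Given $\varepsilon>0$ and $L\ge1$, there are $s_*,\delta>0$, depending only on $J$, $\varepsilon$ and $L$, with the following property. Let $s\ge s_*$ and $S=s+T$, where $T$ has mean $Ls$. If $a>0$, $|h|\le\delta a$ and $U$ is a Borel function with $|U|\le1$, then for every $x$
$$\big|\E_x[U(X_S,A_S+h)-U(X_S,A_S)]\big|\le2-2\P_x(A_s\le a,\ A_S-A_s>a)+\varepsilon .$$
\end{lemma}

\begin{proof}
By (P1), for large $s$ there is a set $\Gamma$ with $\P_x(X_s\notin\Gamma)\le\varepsilon/8$ on which the law of $X_s$ has a density bounded by $Cs^{-N/2}$. Let $f_b$ be the density of $X_s$ on the event $\{X_s\in\Gamma,\ A_s\le b\}$. Then $\|f_b\|_2\le Cs^{-N/4}$. By Chebyshev's inequality there is a ball $B$ of radius $R\sqrt s$, with $R=R(J,\varepsilon,L)$, such that $\P_x(X_S\notin B)\le\varepsilon/8$.

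Fix a smooth function $0\le\chi\le1$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put $Z=A_S-A_s$ and
$$\Pi=\one_{\{X_s\in\Gamma,\ A_s\le a\}}\,\chi(Z/a)\,\one_B(X_S),\qquad\tilde q(t)=\chi(t/a)q(t).$$
For a test function $\varphi$ we have, on $\{A_s\le a\}$,
$$\varphi(A_S)=\varphi(a+Z)-\int_0^a\one_{\{A_s\le b\}}\varphi'(b+Z)\d b .$$
The Markov property at time $s$ and Lemma \ref{lem:spectral} then show that the law of $(X_S,A_S)$, weighted by $\Pi$, has the density $\one_B\,\mu(t)$, where
$$\mu(t)=\tilde q(t-a)f_a+\int_0^a\tilde q\,'(t-b)f_b\d b .$$
Since $\int\|\tilde q\,'\|\le C/a$ and $\int\|\tilde q\,''\|\le C/a^2$,
$$\int_\R\|\mu'(t)\|_{\L^1(B)}\d t\le C|B|^{1/2}s^{-N/4}/a\le CR^{N/2}/a .$$
The expectation to be estimated is therefore at most $CR^{N/2}\delta+2\E_x(1-\Pi)$. As $\E_x\Pi\ge\P_x(A_s\le a,\ Z>a)-\varepsilon/4$, it remains to take $\delta$ small.
\end{proof}

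\subsection{Steep solutions}

Until the end of Subsection \ref{subsec:sum} we assume that there is a nonconstant entire solution. It depends on $t$, by (P5) and \eqref{eq:tv}. After mollifying and translating it in time, and multiplying it by a constant, we get an entire solution $u$, smooth in $t$, and a point $x_*$ with
\begin{equation}\label{eq:normal}
|u|,\ |u_t|,\ |u_{tt}|\le1,\qquad u_t(x_*,0)=4c>0 .
\end{equation}
Note that $u_t$ is also an entire solution. The next lemma is a form of the zero--two law \cite{De}.

\begin{lemma}\label{lem:steep}
For every small $h>0$ there is an entire solution $v$ with $|v|\le1$ such that $w(x,t)=v(x,t+h)-v(x,t)$ satisfies
\begin{equation}\label{eq:steep}
\sup w=2,\qquad w(x,t)\le2\big(1-e^{-h/\rho(x)}\big).
\end{equation}
Moreover $N\ge3$.
\end{lemma}

\begin{proof}
By (P5) and \eqref{eq:normal}, $u(X_s,\cdot-A_s)$ converges almost surely in $\mathrm C^1_{\rm loc}$ to a function $F$, and $\E_{x_*}F'(0)=4c$. So for some $h_0>0$, $F$ is strictly increasing on $[0,h_0]$ with positive probability. For $h\le h_0$ there is then a rational $\ell$ with $\P_{x_*}(F(0)<\ell<F(h))>0$. Define
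$$v(x,t)=\E_x\operatorname{sign}(F(t)-\ell).$$
Decomposing at the first jump, $v$ satisfies \eqref{eq:mild}. Hence it is an entire solution, and $w(x,t)\le\|k_x(\cdot+h)-k_x\|_1=2(1-e^{-h/\rho(x)})$. Also
$$v(X_s,t-A_s)=\E_{x_*}[\operatorname{sign}(F(t)-\ell)\,|\,\cF_s],$$
so $w(X_s,-A_s)\to2$ with positive probability. This proves \eqref{eq:steep}.

On the same event $\rho(X_s)\to0$, so $|X_s|\to\infty$. This is impossible for $N\le2$, where a centred walk of finite variance is recurrent \cite{ChF}.
\end{proof}

\subsection{The increments tend to zero}

\begin{lemma}\label{lem:small}
For every $x$ and $L>1$, $A_{Ls}-A_s\to0$ in $\P_x$-probability as $s\to\infty$.
\end{lemma}

\begin{proof}
Fix $a>0$ and $0<\varepsilon\le1/12$. For $M\ge2$ and $s_0\ge1$ put $s_k=M^ks_0$ and $Z_k=A_{s_{k+1}}-A_{s_k}$. The time between $s_{k+1}$ and $s_{k+2}$ is $(M-1)s_{k+1}$. So, by Chebyshev's inequality and \eqref{eq:tv}, we can fix $M=M(J,\varepsilon)$ such that, for every starting point and every $k$,
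\begin{equation}\label{eq:indep}
\P(Z_k\le a)\,\P(Z_{k+2}>a)\le\P(Z_k\le a,\ Z_{k+2}>a)+\varepsilon .
\end{equation}
Take $s_*$ and $\delta$ from Lemma \ref{lem:smooth}, with $M(M+1)/\varepsilon$ in the role of $L$. Set $s_0=\max(1,s_*)$. Choose a small $h\le\min(\delta a,a/(2s_2))$, let $v,w$ be given by Lemma \ref{lem:steep}, and pick $(x_0,t_0)$ with $w(x_0,t_0)\ge2-\varepsilon$. We estimate $\beta_k=\P_{x_0}(Z_k>a)$ by induction.

The martingale $2-w(X_s,t_0-A_s)$ is nonnegative with mean at most $\varepsilon$. With probability at least $1-\varepsilon$ it stays below $1$, and then $\rho(X_s)<2h$ for all $s$, by \eqref{eq:steep}. Hence $\beta_0,\beta_1\le\varepsilon$.

Next apply Lemma \ref{lem:smooth} to the walk restarted at time $s_k$, with $s=s_{k+1}-s_k$, the shift $-h$ and $U(y,b)=v(y,t_0-A_{s_k}-b)$. The time $T$ is smaller than $s_{k+3}-s_{k+1}=M(M+1)s$ with probability at most $\varepsilon$. Using (P5) we get
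$$w(X_{s_k},t_0-A_{s_k})\le2-2\P_{x_0}(Z_k\le a,\ Z_{k+2}>a\,|\,\cF_{s_k})+3\varepsilon .$$
The left-hand side has mean at least $2-\varepsilon$. With \eqref{eq:indep} this gives
$$(1-\beta_k)\beta_{k+2}\le3\varepsilon,$$
and so $\beta_k\le6\varepsilon\le1/2$ for all $k$.

For $s\ge s_0$, the interval $[s,2s]$ is covered by two intervals $[s_k,s_{k+1}]$. Therefore $\limsup_s\P_{x}(A_{2s}-A_s>2a)\le12\varepsilon$ for $x=x_0$, and by \eqref{eq:tv} for every $x$. As $a$ and $\varepsilon$ are arbitrary, the lemma holds for $L=2$, and hence for all $L$.
\end{proof}

\subsection{Convergence of the series}\label{subsec:sum}

With $c$ as in \eqref{eq:normal}, set $b=c/8$ and $\eta=cb^{3/2}/8$. Let $r=2^k$ be large. By \eqref{eq:tv} there is $L$, independent of $r$, such that the laws of $X_{Lr^2}$ under $\P_y$ and $\P_0$ are within $\eta/2$ for all $y\in B_r$. Put
$$\bar u(t)=\E_0u(X_{Lr^2},t),\qquad g_r(y)=\E_y\min(2,A_{Lr^2}),\qquad D_r=B_r\cap\{g_r\le\eta/2\}.$$
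Applying (P5) to $u$ and $u_t$, and using \eqref{eq:normal}, we find
\begin{equation}\label{eq:flat}
|u(y,t)-\bar u(t)|\le\eta,\quad|u_t(y,t)-\bar u'(t)|\le\eta\qquad\text{for }y\in D_r,\ t\in\R .
\end{equation}
By Lemma \ref{lem:small}, $\E_0g_r(X_{r^2})\to0$. Together with (P1), this gives
\begin{equation}\label{eq:full}
|D_r|/|B_r|\to1\qquad\text{as }r\to\infty .
\end{equation}
Let $T$ have mean $r^2$, and define
$$\cV_r(y,t)=\E_y\big|u(X_T,t-A_T)-u(y,t)\big|^2 .$$

\begin{lemma}\label{lem:local}
Let $r=2^k$ be large. Suppose that $u_t(y_*,t_*)\ge2c$ for some $y_*\in D_r$, and let $D\subset D_r$ with $|D|\ge|B_r|/2$. Then, with $C=C(J,c)$,
$$r^N\cW_k\le C\int_D\int_{-1}^1\cV_r(y,t_*+\tau)\d\tau\d y .$$
\end{lemma}

\begin{proof}
To lighten the notation we take $t_*=0$, and we call $\mathcal D$ the double integral. By \eqref{eq:normal} and \eqref{eq:flat}, we have $\bar u'\ge c$ and $u_t(y,\cdot)\ge c$ on $[-4b,4b]$, for all $y\in D_r$. Consider the finite measure
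$$Q=\int_D\P_y(\,\cdot\,;X_T\in D)\d y,$$
and write $Z=A_T$. Then
\begin{equation}\label{eq:diss}
\int\big\|u(X_T,\cdot-Z)-u(X_0,\cdot)\big\|^2_{\L^2(-1,1)}\d Q\le\mathcal D .
\end{equation}

\emph{Small values of $Z$.} If $Z\le b$ and $|\tau|\le b$, then
\begin{align*}
2cZ&\le u(X_0,\tau)-u(X_0,\tau-2Z)\\
&\le|u(X_0,\tau)-u(X_T,\tau-Z)|+|u(X_T,\tau-Z)-u(X_0,\tau-2Z)| .
\end{align*}
By (P4), $(X_0,X_T,Z)$ and $(X_T,X_0,Z)$ have the same law under $Q$. So \eqref{eq:diss} controls both terms, and
$$8bc^2\int_{\{Z\le b\}}Z^2\d Q\le4\mathcal D .$$

\emph{Large values of $Z$.} Let
$$\mathcal P=\big\{z\ge0:\ \|\bar u(\cdot-z)-\bar u\|_{\L^2(-1,1)}\le4\eta\big\}.$$
If $Z\notin\mathcal P$, the norm in \eqref{eq:diss} is at least $\eta$, by \eqref{eq:flat}. Hence $Q(Z\notin\mathcal P)\le\mathcal D/\eta^2$. The numbers $z$ and $z+b$ cannot both belong to $\mathcal P$, since this would give
$$cb\sqrt{2b}\le\|\bar u(\cdot-b)-\bar u\|_{\L^2(-b,b)}\le8\eta=cb^{3/2}.$$
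By Lemma \ref{lem:spectral} with $f=g=\one_D$, the variable $Z$ has a nonincreasing density under $Q$. Therefore
$$Q(Z>b,\ Z\in\mathcal P)\le Q(Z+b\in\mathcal P)\le Q(Z\notin\mathcal P),$$
and $Q(Z>b)\le2\mathcal D/\eta^2$. Altogether, $\int\Psi(Z)\d Q\le C\mathcal D$.

\emph{Removal of the constraints on the endpoints.} The form
$$\Lambda(f,g)=\int f(x)\,\E_x\big[\Psi(A_T^{\rho_k})g(X_T)\big]\d x$$
is symmetric, by (P4). By (P1), there is $c_0=c_0(J)>0$ with $\P_y(X_T\in D)\ge c_0$ for all $y\in B_r$. Formula \eqref{eq:layer}, the strong Markov property at $\sigma_a$ and the lack of memory of $T$ give $\Lambda(f,\one_D)\ge c_0\Lambda(f,1)$ for $f\ge0$. Using this twice,
$$\int\Psi(Z)\d Q\ge\Lambda(\one_D,\one_D)\ge c_0^2\Lambda(1,1).$$
By Lemma \ref{lem:cap}, $\Lambda(1,1)\asymp r^2\cC(\rho_k)=r^N\cW_k$.
\end{proof}

\begin{proposition}\label{prop:sum}
We have $\cW(\rho)<\infty$.
\end{proposition}

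\begin{proof}
We work under $\P=\P_{x_*}$. Let $r=2^k$, $s'=\kappa r^2$ and $s''=s'+r^2$, where $\kappa>0$ is fixed so that $\P(X_{s'}\notin B_r)\le c/2$ for large $r$. The function
$$e(s)=\int_{-2}^2\E\,u(X_s,\tau-A_s)^2\d\tau$$
is bounded and nondecreasing. By the orthogonality of martingale increments,
$$\Delta_k:=\int_{-2}^2\E\,\cV_r(X_{s''},\tau-A_{s''})\d\tau=\int_{s''}^\infty\exp\Big(-\frac{s-s''}{r^2}\Big)\d e(s).$$
The sum over $k$ of the weights in the last integral is bounded uniformly in $s$. Hence $\sum\Delta_k<\infty$, and it is enough to show that $\cW_k\le C\Delta_k$ for large $k$.

Let $2c_1r^{-N}$, with $c_1=c_1(J)>0$, be a lower bound on $B_r$ for the Gaussian densities which approximate $\P_y(X_{r^2}\in\cdot)$ for $y\in B_r$. Put $t_*=-A_{s'}$, and let $\Omega\in\cF_{s'}$ be the event on which
$$u_t(X_{s'},t_*)\ge2c,\qquad X_{s'}\in D_r,\qquad\P(A_{s''}-A_{s'}>1\,|\,\cF_{s'})\le c_1|B_1|/4 .$$
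The first condition has probability at least $2c$, since $u_t(X_{s'},t_*)$ is at most $1$ and has mean $4c$. The second fails with probability at most $c/2+o(1)$, by (P1) and \eqref{eq:full}. The third fails with probability $o(1)$, by Lemma \ref{lem:small}. So $\P(\Omega)\ge c$ for large $k$.

On $\Omega$, consider the conditional law of $X_{s''}$ given $\cF_{s'}$, restricted to the event $\{A_{s''}-A_{s'}\le1\}$. It is within $c_1|B_1|/4+o(1)$ of one of the Gaussian laws above. By \eqref{eq:full}, it dominates $c_1r^{-N}\one_D\d y$ for some $D\subset D_r$ with $|D|\ge|B_r|/2$. When $A_{s''}-A_{s'}\le1$, the interval $[-2,2]-A_{s''}$ contains $[t_*-1,t_*+1]$. Lemma \ref{lem:local} now gives $\Delta_k\ge c\,c_1\cW_k/C$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:radial}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:periodic} shows that (i) implies (iii). Lemma \ref{lem:steep} and Proposition \ref{prop:sum} show that (iii) implies (ii). Lemma \ref{lem:compact} shows that (ii) implies (i).
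\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radial}]
Suppose that $V+|x|^{2-N}\ast V\le M$, where $M\ge1$ and $V\ge0$ has compact support. For any $E$,
$$I(V\one_E)\le M\int_EV\le M\capa(E)^{1/2}I(V\one_E)^{1/2}.$$
Since $I(V)\le2I(V\one_E)+2I(V\one_{E^c})$, we deduce that
\begin{equation}\label{eq:noE}
I(V)\le2M^2\cC(V).
\end{equation}

Let $\rho$ be radial and $k\ge1$. Put $V_k=\min(1,\rho_k)$ and $m_k=2^{-k(N-2)}\int V_k$. By Newton's theorem, $|x|^{2-N}\ast V_k$ is at most $Cm_k$ everywhere and at least $m_k$ on $B_{2^k}$. Thus
$$2^{-k(N-2)}I(V_k)\asymp e_k:=2^{-k(N-2)}\int V_k^2+m_k^2 .$$
The set $E=\{\rho_k>1\}$ has $\capa(E)\le|E|\le\int V_k^2$, so $\cW_k\le Ce_k$. Conversely, \eqref{eq:noE} applied to $V_k/\max(1,m_k)\le\rho_k$ gives $\min(1,e_k)\le C\cW_k$. So $\sum\cW_k$ and $\sum e_k$ diverge together, which is the criterion in (i). For nonincreasing $\rho$ it reduces to $\sum_k(4^k\rho(2^k))^2=\infty$, which is the stated integral condition.

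Part (ii) follows because $\cW$ is monotone, and the first claim in (iii) is a special case of (i).

It remains to prove uniqueness for $\beta\le1$. By (P1), $\P_0(|X_s|\le\sqrt s)\ge c_0>0$ for $s\ge s_0$, where $s_0\ge2$. The variable
$$\int_{s_0}^n\one_{\{|X_s|\le\sqrt s\}}\frac{\mathrm ds}{s\log s}$$
is bounded by $L_n=\int_{s_0}^n(s\log s)^{-1}\d s$ and has mean at least $c_0L_n$. So it exceeds $c_0L_n/2$ with probability at least $c_0/2$. It is also bounded by $CA_\infty$, and $L_n\to\infty$. Hence $A_\infty=\infty$ with positive probability, and almost surely by (P2). Uniqueness follows from (P5).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Identification of the limit}\label{sect:limit}

\subsection{Integrable densities}

\begin{proof}[Proof of Theorem \ref{thm:integrable}]
The condition is clearly necessary. Assume that it holds, and let $U$ be one of the limits in Lemma \ref{lem:compact}. By dominated convergence, $\mathbb E_\rho(U(t))=u_\infty$ for all $t$. It suffices to show that $U\equiv u_\infty$, since convergence in $\L^1(\rho)$ then also follows by dominated convergence. For $N\le2$, $U$ is constant by Theorem \ref{thm:main}.

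Let $N\ge3$. By (P4) and (P3),
$$\int_{B_1}\E_xA_\infty\d x=\int\rho(y)\int_0^\infty\P_y(X_s\in B_1)\d s\d y<\infty .$$
By (P2), $\zeta=A_\infty$ is a lifetime, so $U=u_f$ for some $f\in\L^\infty(\R)$. Let $\varpi$ be the density of $\zeta$ under $\int\rho(x)\P_x\d x$. Then $(f-u_\infty)\ast\varpi=0$.

Now let $r\to\infty$ in the first identity of \eqref{eq:stieltjes}, with $V=\rho\one_{B_r}$. The spectral measures have mass at most $\int\rho$. Taking a vague limit, we get a finite measure $\nu$ on $[0,\infty)$, necessarily nonzero, with
$$\int_0^\infty e^{-\lambda t}\varpi(t)\d t=\int\frac{\nu(\mathrm d\kappa)}{1+\lambda\kappa}\qquad\text{for }\lambda>0 .$$
This identity extends to $\operatorname{Re}\lambda\ge0$. On the imaginary axis the right-hand side has positive real part, so the Fourier transform of $\varpi$ never vanishes. By Wiener's theorem the translates of $\varpi$ span a dense subspace of $\L^1(\R)$. Hence $f=u_\infty$ almost everywhere.
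\end{proof}

\begin{remark}\label{rem:nolimit}
Let $J$ be radial and continuous, as in \cite{CF}. If $\rho$ is not integrable, some bounded solution has no limit. When $A_\infty<\infty$, Proposition \ref{prop:repr} provides a periodic one. Otherwise solutions are unique, and $u(0,t)=\int u_0\d\pi_t$ for some probability measures $\pi_t$, by (P5). These tend vaguely to zero, by \cite[Theorem 1.3]{CF} and Lemma \ref{lem:compact}. So there are $t_n\to\infty$ and disjoint closed annuli going to infinity, the $n$-th of which has $\pi_{t_n}$-measure at least $3/4$. It suffices to take $0\le u_0\le1$ alternately equal to $0$ and $1$ on them.
\end{remark}

\subsection{Power-like densities}

We assume the hypotheses of Theorem \ref{thm:power}, put $m=2-\gamma>0$, and normalise $|u|\le1$. We first show that isothermalisation takes place on the self-similar scale.

\begin{lemma}\label{lem:scale}
We have
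$$\lim_{\vartheta\to0}\ \limsup_{t\to\infty}\ \sup_{|x|\le\vartheta t^{1/m}}|u(x,t)-u(0,t)|=0 .$$
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$. There is $M\ge1$ such that, for large $s$ and $|x|\le\sqrt s$,
\begin{equation}\label{eq:size}
\P_x(A_s>Ms^{m/2})\le\varepsilon,\qquad\P_x(A_{2s}-A_s\le s^{m/2}/M)\le\varepsilon .
\end{equation}
If $\gamma\le0$, the first bound follows from Kolmogorov's maximal inequality. If $\gamma>0$, it follows from $\E_x\rho(X_s)\le C(1+s)^{-\gamma/2}$, which is a consequence of (P3) and $\gamma<N$. For the second bound, (P1) shows that the expected fraction of $[s,2s]$ during which $|X|/\sqrt s\notin[1/R,R]$ is small when $R$ is large.

Let $a=Ms^{m/2}$. By \eqref{eq:size} we can fix $L$, and then $M'$, so that the time $S$ of Lemma \ref{lem:smooth} satisfies
$$\P_x(A_s\le a,\ A_S-A_s>a)\ge1-3\varepsilon,\qquad\P_x(A_S>M's^{m/2})\le2\varepsilon .$$
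Given a large $t$, define $s$ by $M's^{m/2}=t/2$. Extend $u$ by zero to negative times. By (P5), $u(x,t')$ is within $4\varepsilon$ of $\E_xu(X_S,t'-A_S)$ for $t'\ge t/2$. So Lemma \ref{lem:smooth} gives $\vartheta_1>0$, independent of $t$, such that
\begin{equation}\label{eq:timereg}
|u(x,t)-u(x,t-h)|\le15\varepsilon\qquad\text{for }|x|\le\vartheta_1t^{1/m},\ 0\le h\le\vartheta_1t .
\end{equation}

Now let $s'=\vartheta_2t^{2/m}$ with $\vartheta_2$ small, and $|x|\le\sqrt{s'}$. With probability at least $1-2\varepsilon$ we have $|X_{s'}|\le\vartheta_1t^{1/m}$ and $A_{s'}\le\vartheta_1t$. By (P5) and \eqref{eq:timereg},
$$|u(x,t)-\E_xu(X_{s'},t)|\le19\varepsilon .$$
We compare with the same estimate at $x=0$ and conclude by \eqref{eq:tv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Let $d=\mathbb V(J)/(2N)$ and
$$\Phi(x,t)=c_*\,t^{-(N-\gamma)/m}\exp\Big(-\frac{|x|^m}{dm^2t}\Big),$$
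with $c_*$ chosen so that $\int|x|^{-\gamma}\Phi\d x=1$. Then $|x|^{-\gamma}\Phi_t=d\Delta\Phi$. Since $\gamma<N$, the profile $\Phi_1=\Phi(\cdot,1)$ belongs to $W^{2,1}(\R^N)$. With $\ell=t^{1/m}$, scaling gives
$$t\,\|J\ast\Phi-\Phi-d\Delta\Phi\|_1=\Big\|\ell^2\int J(z)\big(\Phi_1(\cdot+z/\ell)-\Phi_1\big)\d z-d\Delta\Phi_1\Big\|_1 .$$
This tends to zero, by Taylor's formula and the continuity of translations in $\L^1$. The hypothesis on $\rho$ gives $t\|(\rho-|x|^{-\gamma})\Phi_t\|_1\to0$ and $\int\rho\Phi\to1$. Hence
$$\mathcal R=\rho\Phi_t-(J\ast\Phi-\Phi)\quad\text{satisfies}\quad\|\mathcal R(t)\|_1=o(1/t).$$

For fixed $\kappa>0$, since $J$ is even,
$$\frac{\mathrm d}{\mathrm d\tau}\int\rho\,u(t-\tau)\Phi(\kappa t+\tau)=\int u(t-\tau)\,\mathcal R(\kappa t+\tau).$$
Integrating over $(0,t)$ we get
$$\int\rho u_0\Phi((1+\kappa)t)-\int\rho u(t)\Phi(\kappa t)\to0\qquad\text{as }t\to\infty .$$
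The first integral differs from $\int\rho u_0\Phi(t)$ by at most $C\kappa$. For fixed $\vartheta$, the mass of $\rho\Phi(\kappa t)$ outside $B_{\vartheta t^{1/m}}$ tends to zero as $t\to\infty$ and then $\kappa\to0$. So Lemma \ref{lem:scale} yields
$$u(x,t)-\int\rho(y)u_0(y)\Phi(y,t)\d y\to0\qquad\text{locally uniformly in }x .$$

Adding a constant to $u$, we may assume that $u_0\ge1$. The last integral is then $c_*t^{-(N-\gamma)/m}$ times the Laplace--Stieltjes transform, at $1/(dm^2t)$, of the nondecreasing function $\tau\mapsto\int_{|y|^m\le\tau}\rho u_0$. By Karamata's Tauberian theorem \cite[Section XIII.5]{Fe}, it has a limit if and only if $R^{\gamma-N}\int_{B_R}\rho u_0$ has one, and the ratio of the two limits does not depend on $u_0$. The case $u_0\equiv1$ identifies this ratio.
\end{proof}

\end{document}
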